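\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathbb C}
\newcommand{\cs}{\mbox{\upshape C}\ensuremath{{}^*}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The Isomorphism Problem\\ for $\theta$-Deformed Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
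\maketitle

\begin{abstract}
The noncommutative spheres $S^N_\theta$ of Natsume--Olsen and Connes--Landi
depend on a real skew-symmetric matrix $\theta$. We classify their
\cs-algebras up to isomorphism and Morita equivalence, in every dimension, for
all rational $\theta$ and for all $\theta$ outside a countable union of affine
subspaces of codimension at least two. For rational $\theta$ the complete
invariant is the topological conjugacy class of an action on the ordinary
sphere of a finite abelian group with a symplectic form. It follows that there
are isomorphisms between spheres with inequivalent matrices of denominator $r$
precisely when $r\geq 8$ is a multiple of $4$. In the irrational case the
invariant is given by the principal Pfaffians of $\theta$. As a consequence, in
every dimension $N\geq5$ there are noncommutative spheres which are
homeomorphic but not diffeomorphic.
\end{abstract}

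\noindent\textit{\small 2020 Mathematics Subject Classification. 46L35;
Secondary 46L80, 57S17, 58B34.}

\section{Introduction}
After the noncommutative tori, the most familiar noncommutative manifolds are
the $\theta$-deformed spheres $S^N_\theta$. They were introduced by Matsumoto
\cite{Mat} in dimension three, by Natsume and Olsen \cite{NO} in all odd
dimensions, and by Connes and Landi \cite{CL} as isospectral deformations (see
also \cite{CD}). Their coordinates commute up to phases
$e^{2\pi i\theta_{jk}}$, and it is natural to ask how much of $\theta$ is
remembered by the algebra.

For tori this question has a large literature. For other
$\theta$-deformations, classification up to isomorphism or Morita equivalence
was raised as a problem by Wilson \cite{Wil}. Chirvasitu \cite{Chi} solved the
isomorphism problem for $S^3_\theta$, where the \cs-algebra determines
$\pm\theta$ modulo integers, and showed that the dimension of an odd sphere can
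always be recovered. The three-dimensional answer suggests that $\theta$ should
be determined up to the changes which come from permuting the coordinates and
conjugating some of them. We shall see that this fails in higher dimensions,
for two unrelated reasons.

The first reason is geometric. A rational $\theta$ determines a linear action
of a finite abelian group on the ordinary sphere, together with a symplectic
form on the group. We show that the \cs-algebra remembers exactly the form and
the \emph{topological} conjugacy class of the action. The isomorphism problem
thus turns into de~Rham's problem on nonlinear similarity, and we can say for
which denominators the expected rigidity holds.

The second reason lies in $K$-theory. For most $\theta$ the algebra is a field
of simple noncommutative tori over the orbit space of the sphere, degenerating
to smaller tori along the faces. We show that the $K$-theory of this system of
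tori, with its trace, is then essentially the only invariant. The main work is
to construct an isomorphism from it, one face at a time. For this we compute
the homotopy groups of certain groups of asymptotically central unitaries. The
smooth algebra remembers more, and so we obtain exotic smooth structures.

The precise statements are Theorems~\ref{th:rat} and \ref{th:irr}. They do not
cover matrices having a principal submatrix which is degenerate without being
rational. Such matrices form a set of codimension two, and there the problem
remains open.

\section{The $\theta$-Deformed Spheres}
Fix $n\geq2$, and let $N$ be $2n-1$ or $2n$. Let $\theta$ be a real
skew-symmetric $n\times n$ matrix. The algebra $\C(S^N_\theta)$ is the
universal \cs-algebra with normal generators $z_1,\dots,z_n$ and a central
self-adjoint generator $x$, subject to
\[
z_jz_k=e^{2\pi i\theta_{jk}}z_kz_j,\qquad x^2+\sum_jz_j^*z_j=1,
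\]
where $x=0$ for odd $N$. The torus algebra $A_\theta$ is generated by unitaries
$u_1,\dots,u_n$ with the same commutation relations, and $\tau$ is its
canonical trace. For $F\subseteq\{1,\dots,n\}$ we write $\theta_F$ for the
principal submatrix and $A_F\cong A_{\theta_F}$ for the subalgebra generated by
the $u_j$ with $j\in F$. Objects belonging to a second matrix $\theta'$ will
carry a prime; the dimension $N$ is the same throughout.

Let $S$ be the ordinary sphere and $P=S/\T^n$, with coordinates
$\rho_j=|z_j|$ and $x$. For $\xi\in P$ put $\supp\xi=\{j:\rho_j>0\}$, and let
$P_F$ be the set of points with support $F$. It is connected unless $F$ is
empty. The substitution $z_j\mapsto\rho_ju_j$ gives an isomorphism
\begin{equation}\label{field}
\C(S^N_\theta)\cong\{f\in\C(P,A_\theta): f(\xi)\in A_{\supp\xi}
\text{ for all }\xi\}.
\end{equation}
For odd spheres this is \cite[Theorem 2.5]{NO}, and the even spheres are their
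suspensions. The smooth algebra $\C^\infty(S^N_\theta)$ consists of the
$\T^n$-equivariant smooth maps from $S$ to the smooth torus $A^\infty_\theta$
\cite{CD}. It is dense and inverse closed in $\C(S^N_\theta)$.

The center of $A_\theta$ is spanned by the monomials with exponents in
\[
Z_\theta:=\{m\in\Z^n:\theta m\in\Z^n\}.
\]
The matrix is rational if and only if $Z_\theta$ has rank $n$. It is called
\emph{nondegenerate} if $Z_\theta=0$. We call $\theta$ \emph{regular} if each
$\theta_F$ is either rational or nondegenerate. Matrices of size at most two
are always of one of these kinds, and for $m\neq0$ the condition
$\theta_Fm\in\Z^F$ imposes $|F|-1$ independent affine equations. So the
irregular matrices lie in a countable union of affine subspaces of codimension
at least two.

\subsection{The Classification}
Write $\theta\sim\theta'$ if there are a permutation $\sigma$ and signs $s_j$
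such that
\[
\theta'_{jk}\equiv s_js_k\,\theta_{\sigma(j)\sigma(k)}\pmod\Z .
\]
Such matrices give isomorphic algebras, by permuting the $z_j$ and replacing
some of them by their adjoints.

For rational $\theta$ the finite group $\Gamma:=\Z^n/Z_\theta$ has the
nondegenerate alternating bicharacter
$\omega(m,m'):=e^{2\pi i\,m\cdot\theta m'}$. If $e_1,\dots,e_n$ are the
standard generators, then $\Gamma$ acts faithfully on $S$ by
\begin{equation}\label{action}
(m\cdot z)_j=\omega(m,e_j)\,z_j,\qquad m\cdot x=x .
\end{equation}

\begin{theorem}\label{th:rat}
Let $\theta$ be rational and $\theta'$ arbitrary. The following are equivalent.
\begin{enumerate}
\item $\C(S^N_\theta)$ and $\C(S^N_{\theta'})$ are isomorphic.
\item They are Morita equivalent.
\item $\theta'$ is rational, and there are an isomorphism
$\kappa:(\Gamma,\omega)\to(\Gamma',\omega')$ and a homeomorphism $H$ of $S$
such that $H(m\cdot z)=\kappa(m)\cdot H(z)$.
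\end{enumerate}
\end{theorem}

For the other regular matrices we compare Pfaffians, with the convention
$\Pf\theta_\emptyset=1$. Consider the conditions
\begin{subequations}\label{cond}
\begin{gather}
\Pf\theta'_I\in\pm\Pf\theta_I+\sum_{J\subsetneq I,\ |J|\text{ even}}
\Z\,\Pf\theta_J\qquad\text{for all $I$ of even size},\label{pf}\\
\theta'_{jk}\equiv\theta_{jk}\pmod\Z\qquad
\text{whenever $\theta_{jk}$ is rational}.\label{edge}
\end{gather}
\end{subequations}
The sign in \eqref{pf} may depend on $I$. These conditions involve only the
classes of the entries modulo $\Z$, since adding an integer to an entry changes
a Pfaffian by a multiple of a smaller one.

\begin{theorem}\label{th:irr}
Let $\theta$ be regular and not rational, and let $\theta'$ be arbitrary. The
following are equivalent.
\begin{enumerate}
\item $\C(S^N_\theta)$ and $\C(S^N_{\theta'})$ are isomorphic.
\item They are Morita equivalent.
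\item $\theta'$ is regular, and \eqref{cond} holds after $\theta'$ is replaced
by a matrix equivalent to it under $\sim$.
\end{enumerate}
\end{theorem}

\subsection{Morita Equivalences}\label{se:morita}
We begin with two observations which hold for all matrices. A Morita
equivalence between the two spheres gives an isomorphism
\begin{equation}\label{corner}
\Phi:\C(S^N_\theta)\to p\Mat_r(\C(S^N_{\theta'}))p
\end{equation}
with $p$ a full projection. For nonempty $F$, the closure of $P_F$ is connected
and $p$ restricts on it to a continuous family of projections over $A'_F$. This
closure contains points with fiber $\C(\T)$, where every projection is
equivalent to an identity matrix $1_k$. So $p(\xi)$ is equivalent to $1_k$ in
every fiber, and the trace shows that $k$ does not depend on $\xi$. Every
irreducible representation of the right hand side of \eqref{corner} therefore
has dimension at least $k$. The left hand side has characters, so $k=1$.

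Thus the corner in \eqref{corner} has the same center as $\C(S^N_{\theta'})$,
and conjugation by a partial isometry identifies its fiber at $\xi$ with
$A'_{\supp\xi}$. This identification is linear over the center and induces the
canonical map in $K$-theory.

Secondly, an element of \eqref{field} is central if and only if all its values
are central in $A_\theta$, because the points of full support are dense. The
spectrum of the center is then a union of strata
$P_F\times(Z_\theta\cap\Z^F)^\wedge$, and has dimension
$\dim P+\rank Z_\theta$, as observed in \cite{Chi}. Consequently, both
rationality and nondegeneracy of $\theta$ are preserved by Morita equivalence.

\section{Rational Spheres}
Let $\theta$ be rational. By the Stone--von Neumann theorem $|\Gamma|=d^2$ for
some $d$, and there is a homomorphism $\alpha:\Gamma\to\PU(d)$, unique up to
conjugacy, whose unitary lifts satisfy
$U_mU_{m'}=\omega(m,m')U_{m'}U_m$. The $U_m$ form a basis of $\Mat_d(\co)$.
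Fourier expansion shows that $u_j\mapsto z_jU_{e_j}$ identifies $A_\theta$ with
the $\Gamma$-equivariant maps $\T^n\to\Mat_d(\co)$, and $A_F$ with those which
depend only on the coordinates in $F$. So \eqref{field} becomes
\begin{equation}\label{model}
\C(S^N_\theta)\cong\{f\in\C(S,\Mat_d(\co)): f(m\cdot z)=\alpha_m(f(z))\}.
\end{equation}
This description involves only $(\Gamma,\omega)$ and the $\Gamma$-space $S$.
It proves that the third condition of Theorem~\ref{th:rat} implies the first.

\subsection{Recovering the Action}
Suppose now that we are given \eqref{corner}. We know that $\theta'$ is
rational. The center of \eqref{model} is $\C(S/\Gamma)$, so $\Phi$ induces a
homeomorphism $h:S/\Gamma\to S/\Gamma'$. The fiber at an orbit $[z]$ is the
algebra of matrices fixed by the stabilizer $\Gamma_z$. It is spanned by the
$U_m$ with $\omega(\Gamma_z,m)=1$ and has dimension $|\Gamma|/|\Gamma_z|$. By
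Section~\ref{se:morita}, corresponding fibers are isomorphic. Hence
\begin{equation}\label{orders}
|\Gamma|=|\Gamma'|,\qquad |\Gamma_z|=|\Gamma'_{z'}|\quad\text{if }h[z]=[z'].
\end{equation}

Let $S_0$ and $S_0'$ be the sets on which the two actions are free; $h$ maps
$S_0/\Gamma$ onto $S'_0/\Gamma'$. The complement of $S_0$ is a union of
coordinate subspheres of even codimension. So $S_0$ is connected, as is its
intersection with any small ball. Since $S$ is simply connected, general
position shows that $\pi_1(S_0)$ is generated by conjugates of small circles
around generic points of the removed subspheres of codimension two.

At such a point $z$ the stabilizer is cyclic, of order $l$ say, and rotates the
normal plane. The small circle therefore projects to the $l$-th power of a
small loop $\mu$ in $S_0/\Gamma$. The loop $h(\mu)$ is close to $[z']$, so its
monodromy in the covering $S'_0\to S'_0/\Gamma'$ lies in $\Gamma'_{z'}$. By
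\eqref{orders} this group has order $l$, and $h(\mu)^l$ has trivial monodromy.
It follows that $h$ lifts to a map $H:S_0\to S'_0$. This is a covering of
degree $|\Gamma|/|\Gamma'|=1$, that is, a homeomorphism. It conjugates the
groups of deck transformations by an isomorphism $\kappa:\Gamma\to\Gamma'$.

To extend $H$, take any $z\in S$ and write $h[z]=[z']$. The point $[z']$ has
arbitrarily small neighborhoods whose preimages are disjoint unions of balls
around the points of the orbit of $z'$. A sufficiently small ball around $z$
meets $S_0$ in a connected set, which $H$ must send into just one of them. So
$H$ has a limit at $z$ and extends continuously to $S$. The same applies to
$H^{-1}$, and we have a $\kappa$-equivariant homeomorphism of $S$.

\subsection{Recovering the Form}
Let $T\subset S_0'$ be a $\T^n$-orbit of full support, and restrict $\Phi$ to
the closed set $T/\Gamma'$. By Section~\ref{se:morita} we obtain an
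isomorphism, linear over the center, from the equivariant matrix functions on
$H^{-1}(T)$ to those on $T$. It is given by a continuous map $g:T\to\PU(d)$
such that
\[
g(\kappa(m)\cdot z)=\alpha'_{\kappa(m)}\,g(z)\,\alpha_m^{-1}.
\]
Lift $g$ to a map $G:\R^n\to\SU(d)$ on the universal cover of $T$, and let
$\Lambda\subset\R^n$ be the preimage of $\Gamma'\subset\T^n$. For
$\lambda\in\Lambda$ lying over $\kappa(m)$, choose a lift
$W_\lambda\in\SU(d)$ of $\alpha_m$. Then
\[
W'_\lambda:=G(y+\lambda)\,W_\lambda\,G(y)^{-1}
\]
is a lift of $\alpha'_{\kappa(m)}$ to $\SU(d)$. There are only finitely many
such lifts, so it does not depend on $y$. Therefore
\[
W'_\lambda W'_\nu=G(\lambda+\nu)\,W_\lambda W_\nu\,G(0)^{-1}.
\]
Exchanging $\lambda$ and $\nu$, we see that the two families have the same
scalar commutators. Thus $\kappa$ carries $\omega$ to $\omega'$, and
Theorem~\ref{th:rat} is proved.

\subsection{Nonlinear Similarity}
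Two real representations of a finite group are \emph{topologically equivalent}
if they are equivariantly homeomorphic. For a cyclic group of order $r$,
topological equivalence implies linear equivalence when $r$ is not divisible by
$4$, by the theorems of Hsiang--Pardon \cite{HsP} and Madsen--Rothenberg
\cite{MR}, and also when $r=4$. For every other $r$ there are counterexamples,
due to Cappell and Shaneson \cite{CS}. See the introduction of \cite{HP} for
these statements. The \emph{denominator} of $\theta$ is the least $r\geq1$ with
$r\theta$ integral; it is the exponent of $\Gamma$.

\begin{corollary}\label{co:rat}
\begin{enumerate}
\item Let $\theta$ be rational. Suppose that its denominator is $4$ or is not
divisible by $4$, or else that no off-diagonal entry is an integer. Then
$\C(S^N_\theta)\cong\C(S^N_{\theta'})$ if and only if $\theta\sim\theta'$.
\item If $r\geq8$ is divisible by $4$, then for all large $N$ there are
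matrices $\theta\not\sim\theta'$ of denominator $r$ such that
$\C(S^N_\theta)\cong\C(S^N_{\theta'})$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, identify $\Gamma$ with $\Gamma'$ by $\kappa$. It suffices
to show that the characters $\chi_j=\omega(\cdot,e_j)$ and
$\chi_j'=\omega(\cdot,e'_j)$ agree up to order and inversion. Indeed,
nondegeneracy of $\omega$ then gives $e'_j=\pm e_{\sigma(j)}$, and evaluating
$\omega$ on pairs of generators gives $\theta\sim\theta'$.

The cone on $H$ is a topological equivalence of the two representations
\eqref{action}. Under the hypothesis on the denominator, they are linearly
equivalent on every cyclic subgroup. So they have the same character, as
required. Under the other hypothesis, no $\chi_k$ with $k\neq j$ is a power of
$\chi_j$. The fixed set of $\ker\chi_j$ is then the circle or two-sphere on
which all $z_k$ with $k\neq j$ vanish. Its image under $H$ is a coordinate
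subsphere of the same dimension. Conjugate rotations of a circle or two-sphere
have the same angle up to sign, which again gives the claim.

For the second part take topologically equivalent, non-isomorphic real
representations $V,V'$ of $\Z/r$. Let $L$ be the standard character, put
$W=(V\otimes\co)\oplus L\oplus\co^l$ with $l\geq1$ trivial summands, and define
$W'$ likewise. The unit sphere of $W$ is the one-point compactification of
$V\oplus V\oplus L\oplus\R^{2l-1}$, so it is equivariantly homeomorphic to that
of $W'$. Let $a_1,\dots,a_{n-1}$ be the weights of $W$ and set
$\theta_{nj}=-\theta_{jn}=a_j/r$, all other entries being zero. Define
$\theta'$ from $W'$ in the same way.

One of the weights is $1$, so $m\mapsto(\sum_{j<n}a_jm_j,\,m_n)$ identifies
$\Gamma$ with $(\Z/r)^2$, and $\omega$ becomes a form which does not depend on
the weights. The first factor rotates $z_n$, and the second acts as $W$ on the
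remaining coordinates. The join of our homeomorphism with the identity of the
last circle (suspended, if $N$ is even) satisfies the condition of
Theorem~\ref{th:rat}. Finally, the last row is the only one with more than one
non-integral entry. So $\theta\sim\theta'$ would give
$a'_j\equiv\pm a_{\sigma(j)}$ modulo $r$, and hence $V\cong V'$.
\end{proof}

\section{$K$-theory of the Fibers}
We shall use the following known facts about tori.

\begin{itemize}
\item[(T1)] \cite{Ell84} There are classes $\beta_I\in K_{|I|}(A_I)$, with
$\beta_\emptyset=[1]$ and $\beta_{\{j\}}=[u_j]$, such that for each $F$ the
images of the $\beta_I$ with $I\subseteq F$ form a basis of $K_*(A_F)$. For
even $|I|$, every tracial state takes the value $\Pf\theta_I$ on $\beta_I$.

\item[(T2)] If $\theta_F$ is rational, then $A_F$ is the endomorphism algebra
of a vector bundle on a torus (see \cite{Chi}). If $\theta_F$ is nondegenerate
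and $|F|\geq2$, then $B=A_F$ is a simple inductive limit of circle algebras,
with a unique tracial state and tracial rank zero \cite{Phi}. In particular it
has real rank zero and stable rank one, and its projections are strictly
compared by the trace. In both cases $A_F$ is an AH algebra.

\item[(T3)] Such a simple $B$ is approximately divisible: any finite subset
almost commutes with a unital finite-dimensional subalgebra whose summands are
as large as we please \cite{BKR}. For every nonzero projection $p\in B$ and
$k\geq0$, the map $\pi_kU(pBp)\to K_{k+1}(B)$ is bijective \cite{Zha}.

\item[(T4)] \cite{Ell93} A graded isomorphism between the $K$-groups of two
such simple algebras, preserving the unit and the trace, is induced by an
isomorphism of the algebras.
\end{itemize}

\subsection{Necessity of the Conditions}\label{se:nec}
Let $\theta$ be any nondegenerate matrix, and suppose that we are given
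\eqref{corner}. We compare the fibers, as Kuzmin and Turowska \cite{KT} did in
order to recover the entries of $\theta$, up to sign, from deformed CAR
algebras.

Since $\theta'$ is also nondegenerate, both centers are $\C(P)$. So $\Phi$
induces a homeomorphism $h$ of $P$ and unital isomorphisms
$A_{\supp\xi}\to A'_{\supp h(\xi)}$. The rank of $K_*(A_F)$ is $2^{|F|}$, hence
$h$ preserves the size of the support. The components of the set where this
size is $k\geq1$ are the $P_F$ with $|F|=k$, and $P_{\{j\}}$ lies in the
closure of $P_F$ exactly when $j\in F$. After permuting the indices of
$\theta'$ we therefore have $h(P_F)=P_F$ for all $F$.

For $\xi\in P_F$ let $\gamma_\xi:K_*(A_F)\to K_*(A'_F)$ be the induced
isomorphism. Take $E\subseteq F$ and $\xi_0\in P_E$. A projection or unitary
over $A_E$ defines a constant section on a compact neighborhood of $\xi_0$ in
the closure of $P_F$. Its image under $\Phi$ is a continuous family over
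$A'_F$, whose class is locally constant. The case $E=F$ shows that
$\gamma_\xi=\gamma_F$ depends only on $F$. The general case shows that the
$\gamma_F$ are compatible with the inclusions $A_E\subseteq A_F$.

In particular $[u_j]$ is sent to $\pm[u'_j]$, and by conjugating some of the
$z'_j$ we make all these signs positive. By (T1) and compatibility,
\begin{equation}\label{triang}
\gamma_I^{-1}(\beta'_I)\in\pm\beta_I+\sum_{J\subsetneq I}\Z\beta_J .
\end{equation}
Since $\gamma_I$ comes from a unital isomorphism, it preserves traces. This
gives \eqref{pf}.

For $|I|=2$ we find $\theta'_{jk}\equiv\pm\theta_{jk}$. Suppose that the sign
is negative, and follow the isomorphism of the fibers by $u'_j\mapsto u_j$,
$u'_k\mapsto u_k^*$. The result is an automorphism of $A_{\{j,k\}}$ with
determinant $-1$ on $K_1$. If $\theta_{jk}$ is rational with denominator $d$,
then the center is generated by $u_j^d$ and $u_k^d$, with classes $d[u_j]$ and
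$d[u_k]$. So the automorphism reverses the orientation of the spectrum $\T^2$.
By a theorem of Stacey \cite{Sta} this is impossible for $d>2$, while for
$d\leq2$ we have $-\theta_{jk}\equiv\theta_{jk}$. This gives \eqref{edge}.

Lastly, $\theta_F$ and $\theta'_F$ are rational together. They are also
nondegenerate together, since $A_F\cong A'_F$. This proves that the second
condition of Theorem~\ref{th:irr} implies the third.

\section{Asymptotically Central Unitaries}\label{se:unit}
For the converse we shall need to glue families of unitaries over the faces of
a simplex. In this section we fix $F$ with $\theta_F$ nondegenerate and
$|F|\geq2$, and write $B=A_F$.

Let $E\subseteq F$, let $Y$ be a compact metric space, and put $D=\C(Y,B)$. A
unitary $w$ over $D$ is \emph{$\delta$-central} (for $E$) if
$\norm{[w,u_j]}<\delta$ for all $j\in E$. If $w$ commuted with $A_E$ it would
define a homomorphism on $A_E\otimes\C(\T)$, and the images of the classes
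$\beta_I\times[z]$ would be elements
\[
b_I(w)\in K_{|I|+1}(D),\qquad I\subseteq E .
\]
These \emph{Bott invariants} are still defined when $\delta$ is small
\cite{BEEK,Lin}. For sufficiently central unitaries they are homotopy
invariant and additive under products, and $b_\emptyset(w)=[w]$. When $Y$ is a
point and $|I|$ is odd, Exel's trace formula \cite[Section 3]{Lin} shows that
$\tau(b_I(w))$ tends to zero with $\delta$. Accordingly, we define
\[
H_{k,I}:=
\begin{cases}
\ker(\tau:K_0(B)\to\R)& k=0,\ |I|\text{ odd},\\
K_{|I|+1}(\C_0(\R^k,B))&\text{otherwise}.
\end{cases}
\]
We regard $\R^k$ as the complement of the base point in $S^k$.

\subsection{Uniqueness and Existence}
The next two lemmas are versions with parameters of the basic homotopy lemma
and of the accompanying existence result of \cite{BEEK,KK}.

\begin{lemma}\label{le:uniq}
Given $Y$ and $\varepsilon>0$, there is $\delta>0$ such that every
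$\delta$-central unitary $w\in D$ with vanishing Bott invariants can be joined
to $1$ through $\varepsilon$-central unitaries of $D$.
\end{lemma}

\begin{proof}
We use the stable uniqueness theorem of Dadarlat and Eilers
\cite[Theorem 4.5]{DE}. Let $\phi,\phi_0,\iota$ be unital homomorphisms from a
separable nuclear \cs-algebra to a \cs-algebra $M$. Suppose that $\phi$ and
$\phi_0$ have the same $KK$-class and that $\iota$ sends nonzero elements to
full elements. The theorem says that, on a given finite set and within a given
tolerance, $\phi\oplus\iota^{\oplus r}$ and $\phi_0\oplus\iota^{\oplus r}$ are
unitarily equivalent for some $r$.

If the lemma fails, there are $1/i$-central counterexamples $w_i$. For a
sequence $m_i\to\infty$ put
$M=\prod\Mat_{m_i}(D)/\bigoplus\Mat_{m_i}(D)$, and let $\Omega_i$ be the
diagonal matrix of the $m_i$-th roots of unity. Define
$\phi,\phi_0,\iota:A_E\otimes\C(\T)\to M$ by sending $a\in A_E$ to
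$(a\otimes1_{m_i})$, and sending $z$ to $(w_i\oplus1)$, to $1$ and to
$(\Omega_i)$ respectively.

Every nonzero ideal of $A_E\otimes\C(\T)$ contains some $a\otimes f$ with $a$
and $f$ positive and nonzero. Here $a$ is full in $B$, and $f$ is bounded below
on a fixed proportion of the eigenvalues of $\Omega_i$. So $\iota$ has the
required fullness.

The maps $\phi_*$ and $\phi_{0*}$ agree on $\beta_I\times[1]$, and $\phi_{0*}$
kills $\beta_I\times[z]$. The class $\phi_*(\beta_I\times[z])$ comes from a
class of the corner $\prod D/\bigoplus D$ which does not depend on $(m_i)$.
Since $K$-theory commutes with products of stable algebras
\cite[Section 2.7]{WY}, the hypothesis $b_I(w_i)=0$ says that this class
vanishes in $\prod(D\otimes\K)/\bigoplus(D\otimes\K)$. The latter is the
directed union of all the algebras $M$. Hence $\phi_*=\phi_{0*}$ for a suitable
sequence $(m_i)$. The $K$-theory of $A_E\otimes\C(\T)$ is free, so the
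universal coefficient theorem gives equality in $KK$.

Fix a small $\eta<\varepsilon/5$ and apply stable uniqueness. For large $i$ we
get a unitary matrix $U$ over $D$ such that
\[
\norm{[U,u_j]}<\eta\quad(j\in E),\qquad
\norm{w_i\oplus1\oplus\Omega_i^{\oplus r}-U^*(1\oplus\Omega_i^{\oplus r})U}<\eta .
\]
Scalar unitaries commute with the $u_j$, and their conjugates by $U$ are
$2\eta$-central. Two scalar paths and a short geodesic therefore join
$w\oplus1$ to $1$ through $4\eta$-central unitaries of some $\Mat_m(D)$, where
$w=w_i$ and $1/i<\eta$.

It remains to remove the matrices. For $l\geq m$, the matrix $w\otimes1_l$ is
the product of the $l$ diagonal matrices having one entry $w$ and the others
$1$. Deform these factors to $1$, one at a time. At each moment the product of
the untouched factors is diagonal, hence $\eta$-central. So $w\otimes1$ is
joined to $1$ through $5\eta$-central unitaries of $D\otimes C$, where
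$C=\Mat_m(\co)\oplus\Mat_{m+1}(\co)$. Every matrix algebra of size at least
$m^2$ receives a unital homomorphism from $C$. By (T3) there is thus an
asymptotically central sequence of unital homomorphisms $\sigma_\nu:C\to B$.
The maps $f\otimes c\mapsto f\sigma_\nu(c)$ from $D\otimes C$ to $D$ are
asymptotically multiplicative, $*$-preserving and contractive, uniformly on
compact sets, and they fix $D$. Apply one of them to our path and take the
polar decomposition. This joins $w$ to $1$ through $\varepsilon$-central
unitaries, a contradiction.
\end{proof}

\begin{lemma}\label{le:exist}
Given $k\geq0$, $\delta>0$ and $x_I\in H_{k,I}$ for all $I\subseteq F$, there
is a based map $w:S^k\to U(B)$ which is $\delta$-central for $F$ and has
$b_I(w)=x_I$.
\end{lemma}

\begin{proof}
Let $\chi$ be the homomorphism on $K_*(B)$ with $\chi(\beta_I)=x_I$. By (T2)
there is a unital homomorphism $\pi$ from a circle algebra
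$C=\bigoplus_l\Mat_{r_l}(\C(\T))$ to $B$ whose image almost contains the $u_j$,
and such that fixed representatives of the $\beta_I$ are close to images of
projections and unitaries over $C$. It suffices to find $w$, commuting
arbitrarily well with the generators of $\pi(C)$, whose Bott invariants on
$K_*(C)$ are given by $\chi\circ\pi_*$. Treating the summands separately and
using their matrix units, we reduce to a nonzero corner $pBp$ and one unitary
$v\in pBp$. We need a unitary $w$ in $\C(S^k,pBp)$, almost commuting with $v$,
with class $\chi[p]$ and with Bott invariant $\chi[v]$ against $v$.

Suppose that $v$ has full spectrum. Let $\lambda_1,\dots,\lambda_r$ be the
$r$-th roots of unity, with $r$ large, and let $\lambda_0$ be another point of
the circle. Choose disjoint short arcs about these points. By real rank zero
and simplicity, the corresponding spectral hereditary subalgebras contain
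mutually equivalent nonzero projections $q_0,\dots,q_r$. Then $v$ is close to
the sum of $\sum\lambda_aq_a$ and a unitary in the complementary corner.
Identify the corner of $q_1+\dots+q_r$ with $\Mat_r(\co)\otimes qBq$, where
$q=q_1$.

By (T3) there is a based map $g:S^k\to U(q_0Bq_0)$ of class $\chi[p]$. Choose a
nonzero projection $q'\leq q$ which is equivalent to a subprojection of $q-q'$.
There is a projection $e\in\C(S^k,qBq)$, equal to $q'$ at the base point, with
$[e]-[q']=\chi[v]$. For $k\geq1$ it is obtained by clutching along an element
of $\pi_{k-1}U(q'Bq')$, again by (T3). For $k=0$ it exists because
$[q']+\chi[v]$ has trace $\tau(q')$, which lies strictly between $0$ and
$\tau(q)$.

Let $T$ be the cyclic shift in $\Mat_r(\co)$, in the direction for which its
Bott invariant against $\mathrm{diag}(\lambda_1,\dots,\lambda_r)$ is $1$. Put
\[
w=g+\bigl(T\otimes e+1\otimes(q-e)\bigr)\bigl(T^*\otimes q'+1\otimes(q-q')\bigr)
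+\Bigl(p-\sum_{a=0}^rq_a\Bigr).
\]
This is a based unitary. Its commutator with $v$ is small when $r$ is large and
the arcs are short. Its class is $[g]$, and its Bott invariant against $v$ is
$[e]-[q']$.

If the spectrum of $v$ is not full, then $[v]=0$. In this case we take
$\lambda_0$ in the spectrum and use $w=g+(p-q_0)$.
\end{proof}

\subsection{Homotopy Groups}
Let $G_E$ be the group of continuous paths $w:[0,\infty)\to U(B)$ such that
$w(0)=1$ and $[w(s),u_j]\to0$ for $j\in E$. We give it the topology of uniform
convergence on compact sets together with uniform convergence of these
commutators. A map from a compact metric space $Y$ to $G_E$ is continuous
exactly when it is jointly continuous on $Y\times[0,\infty)$ and the
commutators tend to zero uniformly on $Y$. Its Bott invariants are defined for
large $s$ and do not depend on $s$.

\begin{proposition}\label{pr:pi}
For all $k\geq0$ the Bott invariants give an isomorphism
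\[
\pi_k(G_E)\cong\prod_{\emptyset\neq I\subseteq E}H_{k,I}.
\]
The inclusions $G_{E'}\subseteq G_E$, for $E\subseteq E'$, induce the
coordinate projections. Moreover, each class in $K_1(B)$ is represented by a
path of unitaries which asymptotically commutes with $B$.
\end{proposition}

\begin{proof}
The invariants lie in $H_{k,I}$ by the trace formula. Given $x_I$, take
$1/i$-central maps $w_i$ from Lemma~\ref{le:exist}. For large $i$,
Lemma~\ref{le:uniq} applied to $w_i^*w_{i+1}$ joins $w_i$ to $w_{i+1}$, with
commutators that tend to zero as $i\to\infty$. We make these homotopies based
by dividing by the value at the base point, and concatenate them. For $k=0$
this proves the last assertion. If $x_\emptyset=0$, then by (T3) the first map
can be joined to $1$. This proves surjectivity.

Now let $w:S^k\to G_E$ be a based map with vanishing invariants. By
Lemma~\ref{le:uniq}, for integers $i\geq i_0$ the map $w(\cdot,i)$ has an
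extension $h_i$ to the disc $D^{k+1}$, with commutators that tend to zero. The
maps $h_i$, $w$ and $h_{i+1}$ fit together into a map $f_i$ on the sphere
$\partial(D^{k+1}\times[i,i+1])$. Likewise $1$, $w$ and $h_{i_0}$ give a map
$f$ on $\partial(D^{k+1}\times[0,i_0])$. All these maps take the value $1$, so
their invariants lie in the groups $H_{k+1,I}$, on which there is no trace
condition.

By Lemma~\ref{le:exist} we may multiply each $h_i$ by a map which equals $1$ on
$S^k$, is as central as we like, and has prescribed invariants. Doing so
successively, we first make the class of $f$ vanish, and then all the
invariants of $f_{i_0},f_{i_0+1},\dots$. Now $f$ extends over the solid
cylinder by (T3). For large $i$ the $f_i$ extend by Lemma~\ref{le:uniq}, with
commutators tending to zero, and the finitely many others extend by (T3). We
have extended $w$ to a map $D^{k+1}\to G_E$.
\end{proof}

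\subsection{Extension over a Simplex}
The product form of these homotopy groups is what makes gluing possible.
Consider more generally a commutative diagram of topological groups $L_J$,
indexed by the subsets of a finite set $E$, with continuous homomorphisms
$L_{J'}\to L_J$ for $J\subseteq J'$. Call it \emph{split} if for every $k$ the
groups $\pi_k(L_J)$ have the form $\prod_{I\subseteq J}M_{k,I}$, the maps being
the projections.

Let $Q=[0,1]^E$, let $X_J$ be the face on which $t_j=1$ for all $j\in J$, and
let $Q_0$ be the set of points with some coordinate zero. A \emph{section} over
$Y\subseteq Q$ is a compatible family of continuous maps $Y\cap X_J\to L_J$.
The sections over $Y$ form a group.

\begin{lemma}\label{le:cube}
For a split diagram, every section over $Q_0$ extends to $Q$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the empty case being trivial. Choose $l\in E$, put
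$E'=E\smallsetminus\{l\}$, and write $Q=Q'\times[0,1]$. Then
$Q_0=(Q'\times\{0\})\cup(Q'_0\times[0,1])$.

Let $g$ be a section over $Q_0$. The deformation
$t_j\mapsto\max(t_j,\lambda)$ preserves every $X_J$, so it gives a homotopy
from the restriction of $g$ to $Q'\times\{0\}$ to a constant section coming
from $L_{E'}$. As $\pi_0(L_E)\to\pi_0(L_{E'})$ is onto, we can continue the
homotopy to a constant coming from $L_E$. With $t_l$ as its parameter, this
homotopy is a section over $Q$. Dividing by it, we may assume that $g=1$ on
$Q'\times\{0\}$.

For $J\subseteq E'$ let $L'_J$ be the homotopy fiber of
$L_{J\cup\{l\}}\to L_J$. Its elements are pairs consisting of an element of
$L_{J\cup\{l\}}$ and a path in $L_J$ from $1$ to its image. The long exact
sequence gives $\pi_k(L'_J)=\prod_{I\subseteq J}M_{k,I\cup\{l\}}$, so this
diagram is split. The restriction of $g$ to $Q'_0\times[0,1]$ is a section of
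$L'$ over $Q'_0$. By induction it extends to $Q'$, and this is the required
extension of $g$.
\end{proof}

We realize the simplex with vertex set $E$ as
\[
\Delta_E=\{t\in[0,1]^E:\max_jt_j=1\},\qquad
\partial\Delta_E=\Delta_E\cap Q_0 .
\]
Its center is $c=(1,\dots,1)$. For $|E|\geq2$, each point $t\neq c$ has unique
polar coordinates
\begin{equation}\label{polar}
t=(1-\mu)y+\mu c,\qquad \mu=\min_jt_j,\quad y\in\partial\Delta_E ,
\end{equation}
and $0\leq t_j-y_j\leq\mu$. For a closed set $Y\subseteq\Delta_F$, let $\G(Y)$
be the group of continuous maps $g:Y\times[0,\infty)\to U(B)$ such that
\[
g(t,0)=1,\qquad
\lim_{s\to\infty}\,\sup_{t\in Y}\,t_j\norm{[g(t,s),u_j]}=0\quad(j\in F).
\]

\begin{proposition}\label{pr:ext}
For every nonempty $E\subseteq F$, the restriction map
$\G(\Delta_E)\to\G(\partial\Delta_E)$ is surjective.
\end{proposition}

\begin{proof}
We may assume $|E|\geq2$. The set $Q_0$ is the cone on $\partial\Delta_E$. For
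$g\in\G(\partial\Delta_E)$, the formula
\[
(\lambda y,s)\mapsto g\bigl(y,\min(s,\lambda/(1-\lambda))\bigr),
\qquad 0\leq\lambda\leq1,
\]
defines a section over $Q_0$ of the diagram $(G_J)_{J\subseteq E}$. By
Proposition~\ref{pr:pi} and Lemma~\ref{le:cube} it extends to $Q$. In
particular $g$ has an extension $\tilde g$ to $\Delta_E$ such that
$[\tilde g(t,s),u_j]\to0$ uniformly on $\{t_j=1\}$.

To obtain this decay wherever $t_j$ is bounded below, we reparametrize. In the
coordinates \eqref{polar} put
\[
a=(s+2)\mu,\quad \nu=\min(1,\max(0,a-1)),\quad
\hat y_j=\min\bigl(1,(1+s\min(1,a))y_j\bigr),
\]
and $R_s(t)=(1-\nu)\hat y+\nu c$, with $R_s(c)=c$. This is a continuous family
of maps of $\Delta_E$ to itself which fix the boundary.

Fix $\varepsilon>0$, let $s\geq4/\varepsilon$, and suppose that
$t_j\geq\varepsilon$. If $\nu=1$ then $R_s(t)=c$. Otherwise $\mu<2/(s+2)$, so
$y_j\geq\varepsilon/2$. If $0<\nu<1$, then $a>1$ and $R_s(t)_j=1$. If $\nu=0$,
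then $R_s(t)$ is a boundary point whose $j$-th coordinate is at least
$\varepsilon/2$. In each case the commutator of $\tilde g(R_s(t),s)$ with $u_j$
tends to zero uniformly. So $\tilde g(R_s(t),s)$ belongs to $\G(\Delta_E)$ and
extends $g$.
\end{proof}

\section{Construction of the Isomorphisms}
Let $\theta$ and $\theta'$ be regular matrices satisfying \eqref{cond}. Their
rational entries occupy the same places, and we may suppose these entries to be
equal. Thus for each $F$ there are two possibilities: either
$\theta_F=\theta'_F$ is rational and $A_F=A'_F$, or both algebras are simple.

Define an isomorphism $\gamma:K_*(A_\theta)\to K_*(A_{\theta'})$ by giving its
inverse on the basis. If $|I|$ is odd or $\theta_I$ is rational, put
$\gamma^{-1}(\beta'_I)=\beta_I$; in the rational case we take $\beta'_I$ and
$\beta_I$ to be the same class. Otherwise use \eqref{pf} to choose an even
class of the form \eqref{triang} with trace $\Pf\theta'_I$. By triangularity,
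$\gamma$ restricts to isomorphisms $\gamma_F:K_*(A_F)\to K_*(A'_F)$. They
preserve the unit and the trace.

The construction is easiest to see on an edge. There (T4) gives an isomorphism
$\psi$ of the two rotation algebras, but $\psi(u_j)$ need not lie in the fiber
at the $j$-th endpoint. If we can find a path of unitaries which conjugates
$\psi(u_j)$ to $u'_j$ in the limit, then we may run along this path as we
approach the endpoint. In general we shall need such paths for all faces, and
they must fit together.

\subsection{Isomorphisms of the Fibers}
Let $B$ be a simple torus, and let $\phi,\psi:A_E\to B$ be unital embeddings
which agree on $K$-theory and satisfy $\tau\phi=\tau\psi$. Their
\emph{rotation map} is the homomorphism
\[
R(\phi,\psi):K_1(A_E)\to\R/\tau(K_0(B))
\]
which sends $[v]$ to the de~la~Harpe--Skandalis determinant of
$\phi(v)\psi(v)^*$. It is natural under inclusions, and
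$R(\phi,\psi)+R(\psi,\chi)=R(\phi,\chi)$. Since the $K$-groups are free, the
theorems of Lin and of Kishimoto and Kumjian take the following form.

\begin{itemize}
\item[(T5)] \cite{Lin} If $A_E$ is an AH algebra and $R(\phi,\psi)=0$, there is
a continuous path of unitaries $v(s)\in B$ such that
$\Ad v(s)\circ\phi\to\psi$ pointwise.
\item[(T6)] \cite{KK} Every homomorphism $K_1(B)\to\R/\tau(K_0(B))$ equals
$R(\alpha,\mathrm{id})$ for some approximately inner automorphism $\alpha$ of
$B$.
\end{itemize}

We choose, by induction on $|F|$, trace preserving isomorphisms
$\psi_F:A_F\to A'_F$ which induce $\gamma_F$ and satisfy
\begin{equation}\label{rot}
R(\psi_F|_{A_E},\psi_E)=0\qquad(E\subsetneq F).
\end{equation}
For rational $\theta_F$ take the identity, which restricts to $\psi_E$ exactly.
Otherwise let $\psi$ be given by (T4), and put $R_E=R(\psi|_{A_E},\psi_E)$ for
$E\subsetneq F$. The inductive hypothesis gives $R_E(\beta_I)=R_I(\beta_I)$ for
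all $I\subseteq E$ of odd size. By (T1), the $R_E$ are therefore restrictions
of a single homomorphism on $K_1(A_F)$. Composing $\psi$ with an automorphism
from (T6) removes this homomorphism, and we get \eqref{rot}.

By (T2) and (T5), for simple $A_F$ and $E\subsetneq F$ there is now a path of
unitaries $v_{E,F}(s)\in A'_F$ such that
\begin{equation}\label{path}
\Ad v_{E,F}(s)\,\psi_F(a)\to\psi_E(a)\qquad(a\in A_E).
\end{equation}
Multiplying by an asymptotically central path from Proposition~\ref{pr:pi}, we
make its class in $K_1$ vanish. We may then assume that $v_{E,F}(0)=1$.

\subsection{Gluing over the Faces}
For each nonempty $F$ we shall construct isomorphisms
$\phi_t:A_{\supp t}\to A'_{\supp t}$, for $t\in\Delta_F$, extending those on
the smaller faces. Along with them we construct a continuous map
$V_F:\Delta_F\times[0,\infty)\to U(A'_F)$ such that $V_F(t,0)=1$ and
\begin{equation}\label{conj}
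\lim_{s\to\infty}\,\sup_t\,
t_j\norm{\Ad V_F(t,s)\,\psi_F(u_j)-\phi_t(u_j)}=0\qquad(j\in F).
\end{equation}
The expression is understood to be zero when $t_j=0$. If $\theta_F$ is
rational, and in particular at the vertices, take $\phi_t=\mathrm{id}$ and
$V_F=1$.

Suppose that $A_F$ is simple and that all proper faces have been treated. Call
a map $W:Y\times[0,\infty)\to U(A'_F)$, with $Y\subseteq\partial\Delta_F$
closed, a \emph{conjugator} if it has the properties required of $V_F$ on $Y$.
If $W$ is one conjugator on $Y$, then the others are exactly the maps
$W\psi_F(g)$ with $g\in\G(Y)$. By \eqref{path} and induction, each proper face
$\Delta_E$ has the conjugator
\[
W_E(t,s)=V_E(t,s)\,v_{E,F}(s).
\]
We build a conjugator $W$ on all of $\partial\Delta_F$ by going through the
faces in order of dimension. If $W$ is already defined on $\partial\Delta_E$,
it equals $W_E\psi_F(g)$ there, for some $g\in\G(\partial\Delta_E)$.
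Proposition~\ref{pr:ext} extends $g$, and hence $W$, to $\Delta_E$.

In the coordinates \eqref{polar} on $\Delta_F$, put $s(t)=(1-\mu)/\mu$, which
is infinite on the boundary, and define
\[
\phi_t=\Ad W(y,s(t))\circ\psi_F\quad(\mu>0),\qquad
V_F(t,s)=W\bigl(y,\min(s,s(t))\bigr).
\]
Because $W(y,0)=1$, both formulas make sense at the center, and $V_F$ is
continuous. The expression in \eqref{conj} vanishes when $s(t)\leq s$. When
$s(t)>s$ we have $\mu<1/(1+s)$, and the expression is at most
\[
\frac2{1+s}+2\sup_{s'\geq s}\ \sup_{y\in\partial\Delta_F}
y_j\norm{\Ad W(y,s')\,\psi_F(u_j)-\phi_y(u_j)} .
\]
This tends to zero, and the induction is complete.

Finally, for $\xi\in P$ of nonempty support let $t(\xi)=\rho/\max_j\rho_j$, and
set
\[
\Phi(f)(\xi)=\phi_{t(\xi)}(f(\xi)).
\]
At the poles of an even sphere we use the identity of $\co$. By \eqref{conj},
$t\mapsto t_j\phi_t(u_j)$ is a uniform limit of continuous functions. So
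$\Phi(z_j)$ is continuous on $P$, and $\Phi$ maps $\C(S^N_\theta)$ into
$\C(S^N_{\theta'})$. It is $\C(P)$-linear and bijective on every fiber. Hence
it is injective, and a partition of unity shows that it is surjective. This
finishes the proof of Theorem~\ref{th:irr}.

\subsection{Generic Spheres and Smooth Structures}
The algebra $\C(S^N_{-\theta})$ is the opposite of $\C(S^N_\theta)$.
Generically, passing to the opposite is the only new coincidence.

\begin{corollary}\label{co:gen}
Suppose that the entries $\theta_{jk}$, $j<k$, are algebraically independent,
or that $n=3$ and $\theta$ is nondegenerate. Then
$\C(S^N_\theta)\cong\C(S^N_{\theta'})$ if and only if $\theta'\sim\theta$ or
$\theta'\sim-\theta$.
\end{corollary}

\begin{proof}
In both cases $\theta$ is regular. If the algebras are isomorphic, we may assume
by \eqref{pf} that $\theta'_{jk}=s_{jk}\theta_{jk}$ for some signs $s_{jk}$.
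Conjugating coordinates, we arrange that all $s_{1k}=1$. For $n\geq4$,
condition \eqref{pf} for $I=\{1,j,k,l\}$ and algebraic independence give
$s_{jk}=s_{jl}=s_{kl}$. So in every case the remaining signs are equal, and
$\theta'\sim\pm\theta$.

Conversely, in the first case $-\theta$ satisfies \eqref{cond}. In the second,
$\theta$ has an irrational entry, and changing its sign gives a matrix which
satisfies \eqref{cond} and is equivalent to $-\theta$.
\end{proof}

\begin{corollary}\label{co:smooth}
If $\theta$ is nondegenerate, then the $*$-algebras $\C^\infty(S^N_\theta)$ and
$\C^\infty(S^N_{\theta'})$ are isomorphic if and only if $\theta\sim\theta'$.
Consequently, for every $N\geq5$ there are spheres with isomorphic \cs-algebras
and non-isomorphic smooth $*$-algebras.
\end{corollary}

\begin{proof}
A $*$-isomorphism of the smooth algebras preserves spectra, so it extends to
the \cs-algebras. We follow Section~\ref{se:nec}, where now the isomorphisms of
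the fibers preserve the smooth tori. An automorphism of a smooth irrational
rotation algebra has determinant $+1$ on $K_1$ \cite{CEGJ}. The argument for
\eqref{edge} therefore applies to the irrational entries as well, and gives
$\theta\sim\theta'$. The converse is clear.

For $n\geq3$ and algebraically independent entries, an equivalence
$\theta\sim-\theta$ would have trivial permutation and $s_js_k=-1$ for all
$j\neq k$. This is impossible, so Corollary~\ref{co:gen} provides the examples.
\end{proof}

\section{Final remarks}
Algebraic relations among the entries can produce further smooth structures.
Let $n=4$, and let the six entries above the diagonal be $a,a^2,\dots,a^6$ with
$a=2^{1/7}$. Together with $1$ they form a basis of the ring $\Z[a]$. All $64$
ways of changing their signs give regular matrices, and all satisfy \eqref{pf},
since the Pfaffians lie in this ring. They fall into eight classes under
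$\sim$. So there is a \cs-algebra which underlies exactly eight different
smooth $\theta$-deformed seven-spheres.

We have not classified the spheres with irregular $\theta$. When such a matrix
is nondegenerate, the conditions \eqref{cond} are still necessary, by
Section~\ref{se:nec}. But an isomorphism must also respect the centers of the
fibers which are neither simple nor of type~I, and Proposition~\ref{pr:pi} does
not apply to these. When $\theta$ is itself degenerate and irrational, an
isomorphism need not preserve the fibration over $P$. It would be interesting
to know how nonlinear similarity and the Pfaffian conditions combine in that
case.

\end{document}
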